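# On Blow-up in the Real Forms of the mKdV Equations Related to Affine Kac-Moody Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which real forms of the mKdV equations related to an affine Kac-Moody algebra are globally solvable in the Schwartz class. A Riemann-Hilbert problem yields a unique local solution for every complex datum, with no assumption on the spectrum of the Lax operator. For every algebra and every nonlinear dispersive flow, the real form given by an involution of the Dynkin diagram is globally solvable if and only if the involution is trivial or the algebra is $A_1^{(1)}$. In all the other forms but two, we also show that blow-up occurs on an open set of data, and we find its rate and profile. The system related to $A_5^{(2)}$ is worked out explicitly.

## 1. Introduction

An evolution equation with a Lax representation is commonly regarded as solved once its inverse scattering problem is reduced to a Riemann-Hilbert problem (RHP). We examine this conclusion for the modified Korteweg-de Vries (mKdV) equations that Drinfeld and Sokolov [1] attached to each affine Kac-Moody algebra. They express the commutativity of

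$$L_q=\partial_x+q+\lambda J,\qquad M=\partial_t+\sum_{k=0}^{N-1}\lambda^kV^{(k)}+\lambda^NK, \tag{1}$$

whose coefficients obey Mikhailov's $\mathbb Z_h$ reduction [2].

Gerdjikov, Mladenov, Stefanov and Varbev [3] derived the third-order system for $A_5^{(2)}$, its Hamiltonian and its RHP. The sequel [4] finds minimal sets of scattering data, assuming that the RHP is regular. Neither paper decides whether a given datum has a solution, or for how long. The general theory of Beals and Coifman [5] treats generic data.

The answer depends on the reality condition. As in affine Toda theory [6, 7], each involution $\sigma$ of the Dynkin diagram defines a real form. For every algebra and every nonlinear flow with a real dispersion law, we prove the following.

1. Each complex Schwartz datum has a unique local solution, which persists while its $L^2$ norm stays bounded (Theorem 1).
2. A real form is globally solvable if and only if $\sigma=\mathrm{id}$ or the algebra is $A_1^{(1)}$ (Theorem 2). The second case is the focusing mKdV hierarchy.
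3. In all the other forms but two, an open set of data blows up at the rate $(T-t)^{-1}$ with an explicit profile (Theorem 3).

The principal results are the blow-up statements, which to our knowledge are new. They show that the system of [3], like the focusing mKdV equation, admits an imaginary component, but then ceases to be globally solvable.

Blow-up caused by complex poles reaching the real axis is known for the complex KdV and mKdV equations [8, 9]. Those examples have rank one and obey no reality condition. We borrow the auxiliary circle in the RHP from Zhou [10]. The gauge transformations used below, and their relation to flag varieties, come from [1, 11, 12]. Estimate (13) is of the kind used in [13].

Section 2 fixes the equations and their real forms. Section 3 studies the coefficients that govern the motion of poles. Section 4 treats the spectral theory and the Cauchy problem. Section 5 constructs the solutions that blow up, and Section 6 contains concluding remarks.

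## 2. Preliminaries

### 2.1. Equations Related to an Affine Algebra

We use the following facts from [1, §§5, 6] and [14, Chs. 8, 14]. An affine algebra, twisted or not, taken without centre and derivation, is a loop algebra

$$\hat{\mathfrak g}=\bigoplus_{k\in\mathbb Z}\lambda^k\mathfrak g^{(k)} .$$

Here $\mathfrak g$ is simple, and $\mathfrak g^{(k)}$ is the $\omega^k$-eigenspace of the Coxeter automorphism $C$ of order $h$, with $\omega=e^{2\pi\mathrm i/h}$. The Chevalley generators are $\hat e_j=\lambda e_j$, $\hat f_j=\lambda^{-1}f_j$ and $H_j$, for $0\le j\le r$. The $H_j$ span the abelian algebra $\mathfrak h=\mathfrak g^{(0)}$. On $\mathfrak h$ the simple roots satisfy $\sum d_j\alpha_j=0$ with all $d_j>0$.

The element $J=\sum e_j$ is regular semisimple. Its centralizer $\mathfrak t$ is a Cartan subalgebra, and $\mathfrak h\subset[J,\mathfrak g]$. We identify $\mathfrak g$ with $\operatorname{ad}\mathfrak g$, so products are taken in $\operatorname{End}\mathfrak g$. The Killing form is $(\cdot,\cdot)$.

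Besides $L_q$, with $q\in\mathfrak h$, we need the operators

$$L=\partial_x+\lambda J+Q,\qquad Q=Q_0+\lambda^{-1}Q_1+\lambda^{-2}Q_2,\qquad Q_k(x)\in\mathfrak g^{(-k)}. \tag{2}$$

We call $Q-Q_0$ the polar part. The Drinfeld-Sokolov recursion gives a formal series $\Xi=\exp\sum_{k\ge1}\lambda^{-k}Y_k$, with $Y_k\in\mathfrak g^{(-k)}$, such that

$$\Xi^{-1}L\,\Xi=\partial_x+\lambda J+\sum_{k\ge1}\lambda^{-k}\Theta_k,\qquad \Theta_k\in\mathfrak t. \tag{3}$$

The $Y_k$ and $\Theta_k$ can be chosen as differential polynomials in $Q$ without constant terms. Any other such $\Xi$ differs by a right factor that commutes with $\mathfrak t$.

Fix $N\ge2$ and a nonzero $K\in\mathfrak t\cap\mathfrak g^{(N)}$. The resolvent

$$\mathcal R=\lambda^N\,\Xi K\Xi^{-1}=\sum_{k\le N}\lambda^kV^{(k)}$$

does not depend on the choice of $\Xi$ and commutes with $L$. Put $M=\partial_t+\mathcal R_+$, where $\mathcal R_+$ is the polynomial part. Then $[L_q,M]=0$ is the mKdV equation

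$$q_t=\partial_xV^{(0)}=D\,\partial_x^Nq+P(q), \tag{4}$$

where every monomial of the differential polynomial $P$ has degree at least two.

To first order in $q$ we have $\mathcal R=\lambda^NK+\lambda^N(\partial_x+\lambda\operatorname{ad}J)^{-1}[K,q]$. Hence $D=(-1)^{N-1}\operatorname{ad}K\,(\operatorname{ad}J)^{-N}$ on $\mathfrak h$. If $\beta$ is a root of $(\mathfrak g,\mathfrak t)$, the average of its root vector over the powers of $C$ is an eigenvector of $D$, with eigenvalue $(-1)^{N-1}\beta(K)/\beta(J)^N$. These vectors span $\mathfrak h$.

We call the flow **dispersive** if $\mathrm i^ND$ has purely imaginary spectrum. Equivalently, for every root $\beta$,

$$\operatorname{Re}\lambda\beta(J)=0\ \Longrightarrow\ \operatorname{Re}\lambda^N\beta(K)=0. \tag{5}$$

Otherwise the linearized equation is already ill-posed. All flows below are assumed dispersive. By a solution we mean a $C^1$ function of $t$ with values in the Schwartz space $\mathcal S$.

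### 2.2. Equations Related to the Real Forms

Let $\sigma$ be a symmetry of the Dynkin diagram with $\sigma^2=\mathrm{id}$. It defines an antilinear involution of $\hat{\mathfrak g}$ by $\hat e_j^*=\hat e_{\sigma(j)}$ and $\hat f_j^*=\hat f_{\sigma(j)}$. We call an element **real** if $*$ fixes it. We call the flow real if $\lambda^NK$ is real, that is, if (4) is invariant under $q\mapsto q^*$. Its restriction to real $q$ is the **real form** attached to $\sigma$.

The involution preserves the grading and permutes the maximal ideals, which are the kernels of the evaluation maps [14, Lemma 8.6]. Therefore

$$X^*(\lambda)=\theta\big(X(\zeta\bar\lambda)\big) \tag{6}$$

for an antilinear automorphism $\theta$ of $\mathfrak g$ and a constant $\zeta$ with $|\zeta|=1$.

From $[L_q,\mathcal R]=0$ we get $\partial_x(\mathcal R,q+\lambda J)=(\mathcal R,q_x)$. So $(V^{(0)},q_x)$ is a total derivative, and $\int(q,q)\,dx$ is conserved. On real potentials this integral is positive definite if $\sigma=\mathrm{id}$. It is negative definite for the nontrivial involution of $A_1^{(1)}$, where $H_0=-H_1$.

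### 2.3. Equations Related to $A_5^{(2)}$

In the coordinates of [3] the simple roots are $\alpha_0=q_2+q_1$, $\alpha_1=q_2-q_1$, $\alpha_2=q_3-q_2$ and $\alpha_3=-2q_3$. With a suitable unit of time, the flow $N=3$ derived there is

$$\begin{aligned}
\partial_tq_1&=\partial_x\big(-5q_1''+3q_1(3q_2+q_3)'-2q_1^3+3q_1(q_2^2+q_3^2)\big),\\
\partial_tq_2&=\partial_x\big(4q_2''+3q_3''+3q_2q_3'-9q_1q_1'+6q_3q_3'-2q_2^3+3q_2(q_1^2+q_3^2)\big),\\
\partial_tq_3&=\partial_x\big(q_3''+3q_2''-6q_3q_2'-3q_1q_1'-3q_2q_2'-2q_3^3+3q_3(q_1^2+q_2^2)\big).
\end{aligned} \tag{7}$$

The matrix $D$ is real and symmetric, so the flow is dispersive. There are two real forms. For $\sigma=\mathrm{id}$ all $q_j$ are real. For $\sigma=(0\,1)$ we have $q_1=\mathrm iv$, with $v,q_2,q_3$ real.

## 3. Derivation of the Pole Velocities

Write $V^{(1)}=\sum_jw_je_j$. We shall see that a pole with residue $-H_j$ moves with velocity $-w_j$, evaluated on a gauge equivalent smooth potential. The terms linear in $\lambda$ of $[L_q,\mathcal R]=0$ give $w_j'+\alpha_j(q)w_j=\alpha_j(V^{(0)})$. For (7) this yields

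$$w_{1}=5q_1'+4q_2'+3q_3'-2q_1^2-5q_1q_2-2q_2^2+3q_3^2, \tag{8}$$

and $w_0$ is obtained by $q_1\mapsto-q_1$. In particular $w_0\ne w_1$. This is a general fact.

**Lemma 1.** *If $a\ne b$, then $w_a\neq w_b$ as differential polynomials in $q$.*

*Proof.* For $g=\exp(y\hat f_j)$ a direct computation gives

$$gL_qg^{-1}=L_{q-yH_j}-\big(y'+y^2-\alpha_j(q)y\big)\hat f_j .$$

Near $x=0$ we can choose $y$, with $y(0)$ arbitrary, so that the last term vanishes. Then $q-yH_j$ has the resolvent $g\mathcal Rg^{-1}$. Starting from $q=0$, we see that every series

$$\operatorname{Ad}\big(e^{c_1\hat f_{j_1}}\cdots e^{c_n\hat f_{j_n}}\big)\lambda^NK$$

is the value at $x=0$ of the resolvent of some smooth germ $q$.

Let $\langle\cdot,\cdot\rangle$ be the constant term of the Killing form, and put $\tilde f_j=\hat f_j/(e_j,f_j)$. Then $w_j=\langle\mathcal R,\tilde f_j\rangle$. Suppose that $w_a=w_b$. Differentiating in $c_1,\dots,c_n$, we find that $\lambda^NK$ is orthogonal to the ideal $\mathfrak i$ of $\hat{\mathfrak g}_{<0}$ generated by $\tilde f_a-\tilde f_b$.

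Put $\tilde J=\sum d_j\tilde f_j$. For $H\in\mathfrak h$ we have $([\lambda J,\tilde J],H)=\sum d_j\alpha_j(H)=0$. So $\tilde J$ commutes with $J$, and hence with $K$. Thus $\lambda^NK$ is also orthogonal to $[\tilde J,\hat{\mathfrak g}_{<0}]$.

The $\tilde f_j$ with $j\neq b$ generate a maximal nilpotent subalgebra $\mathfrak n'$ of a finite-dimensional semisimple algebra, and $\hat{\mathfrak g}_{<0}=\mathfrak n'+\mathfrak i$. Modulo $\mathfrak i$, the element $\tilde J$ equals

$$J'=\sum_{j\ne b}d_j\tilde f_j+d_b\tilde f_a .$$

All its coefficients are nonzero, so $J'$ is a principal nilpotent element. By the representation theory of $sl(2)$, and since $N\ge2$, $\operatorname{ad}J'$ maps the part of $\mathfrak n'$ of degree $1-N$ onto the part of degree $-N$. So $\lambda^NK$ is orthogonal to all elements of degree $-N$. This forces $K=0$, a contradiction. ∎

## 4. On the Spectral Properties of the Lax Operators

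### 4.1. General Theory

Let $L$ have the form (2) with Schwartz coefficients. The map $\mathcal J:X\mapsto[J,X]$ on $\operatorname{End}\mathfrak g$ is diagonalizable. Let $\Sigma$ be the union of the lines $\operatorname{Re}\lambda\mu=0$, where $\mu$ runs over its nonzero eigenvalues. For $\lambda\notin\Sigma$, a fundamental analytic solution (FAS) is a solution of

$$\xi_x+\lambda[J,\xi]+Q\xi=0 \tag{9}$$

that is bounded in $x$ and tends to $1$ as $x\to-\infty$. Equivalently, it is a bounded solution of

$$\xi(x)=1-\int_{-\infty}^xe^{(y-x)\lambda\mathcal J}\,\Pi_+(Q\xi)(y)\,dy+\int_x^\infty e^{(y-x)\lambda\mathcal J}\,\Pi_-(Q\xi)(y)\,dy . \tag{10}$$

Here $\Pi_+$ is the spectral projection of $\mathcal J$ for $\operatorname{Re}\lambda\mu\ge0$, and $\Pi_-=1-\Pi_+$.

A FAS has determinant one. A bounded solution of a linear system with constant coefficients is constant if it has a limit at $-\infty$. Applied to $\xi^{-1}\tilde\xi$, where $\tilde\xi$ is a second FAS, this shows that the FAS is unique. Applied to the tensor $\xi^{-1}[\xi\,\cdot,\xi\,\cdot]$, it shows that $\xi\in\operatorname{Aut}\mathfrak g$.

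The next lemma is a version of the construction in [5].

**Lemma 2.** *For some $R$, the FAS exists for $|\lambda|\ge R$. It is holomorphic in each sector of $\mathbb C\setminus\Sigma$ and continuous up to the boundary. Moreover:*

1. *$\xi\sim1+\sum_{k\ge1}\lambda^{-k}\xi_k(x)$, uniformly in $x$ and in the closed sectors. The $\xi_k$ do not depend on the sector and are bounded with all derivatives. The expansion may be differentiated in $x$.*
2. *On $\Sigma$ the boundary values satisfy $\xi_+=\xi_-\exp(e^{-x\lambda J}Xe^{x\lambda J})$. Here $X(\lambda)=O(|\lambda|^{-\infty})$ lies in the span of $\mathfrak t$ and of the root vectors with $\operatorname{Re}\lambda\beta(J)=0$.*
3. *The radius $R$ and these estimates are locally uniform in $Q\in\mathcal S$, and $\xi$ depends continuously on $Q$, uniformly in $(x,\lambda)$.*

*Proof.* If $\|Q\|_{L^1}$ is small, (10) is a contraction on each closed sector, and $\xi=1+O(\|Q\|_{L^1})$. In general put

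$$\xi^{[n]}=\exp\Big(\sum_{k\le n}\lambda^{-k}Y_k\Big)\exp\Big(-\int_{-\infty}^x\sum_{k\le n}\lambda^{-k}\Theta_k\,dy\Big).$$

By (3), conjugation by $\xi^{[n]}$ replaces $Q$ with a potential whose $L^1$ norm is $O(|\lambda|^{-n})$. So for large $\lambda$ the FAS exists and equals $\xi^{[n]}(1+O(|\lambda|^{-n}))$. By uniqueness it does not depend on $n$. This proves 1 and 3; derivatives are controlled through (9).

The automorphism $\xi_-^{-1}\xi_+$ solves (9) with $Q=0$. It is $1+O(|\lambda|^{-\infty})$ uniformly in $x$, and we take $R$ so large that it is close to $1$. Its logarithm is then a bounded $\mathfrak g$-valued solution of the same equation, which gives 2. ∎

### 4.2. The Riemann-Hilbert Problem

The RHP will give bounded solutions. Their decay follows from the equation itself.

**Lemma 3.** *Let $q$ be smooth, with all $x$-derivatives bounded on $\mathbb R\times[0,T)$, where $T<\infty$. Suppose that $q_t=D\partial_x^Nq+P(q)+f$, that $q(0)\in\mathcal S$, and that $f(t)$ is bounded in $\mathcal S$. Then $q(t)$ is bounded in $\mathcal S$.*

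*Proof.* Fix $n$ and put $\varrho(x)=\min(1+|x|,A)^n$. Then $\varrho(x)\le\varrho(y)(1+|x-y|)^n$ for every $A\ge1$. The flow is dispersive, so for large $k$ the operator $e^{tD\partial_x^N}(1-\partial_x^2)^{-k}$ is convolution with a kernel that is $O((1+|x|)^{-n-2})$, uniformly for $|t|\le T$.

The Landau-Kolmogorov inequality gives

$$|\partial_x^jq(x)|\le c_j\sup_{|y-x|\le1}|q(y)|^{1/2}.$$

Since $P$ is at least quadratic, $\|\varrho\,(1-\partial_x^2)^kP(q)\|_\infty\le c\|\varrho q\|_\infty$. Duhamel's formula now yields

$$\|\varrho q(t)\|_\infty\le c+c\int_0^t\|\varrho q(s)\|_\infty\,ds,$$

with $c$ independent of $A$. Apply Gronwall's inequality and let $A\to\infty$. The derivatives decay by the Landau-Kolmogorov inequality. ∎

Let $\xi$ be the FAS of the initial operator $L(0)$, and put $\Phi=\xi e^{-t\lambda^NK}\xi^{-1}$. Let $\Gamma$ consist of the positively oriented circle $|\lambda|=R$ and the part of $\Sigma$ outside it. Define $G=\Phi$ on the circle. On the rays define

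$$G=\Phi_-\Phi_+^{-1}=\xi_-\,e^{X_t}e^{-X_0}\,\xi_-^{-1},\qquad X_t=e^{-x\lambda J-t\lambda^NK}Xe^{x\lambda J+t\lambda^NK}.$$

By (5), $|X_t|\le c|X|$ for all real $x,t$. So on the rays $G-1$ and its $(x,t)$-derivatives are $O(|\lambda|^{-\infty})$, uniformly in $x$ and $t$. Also $G-1\to0$ in $L^2\cap L^\infty(\Gamma)$ as $t\to0$, uniformly in $x$.

The Cauchy projections are bounded on $L^2(\Gamma)$. Hence, for $|t|\le\delta$ with $\delta$ small and for all $x$, a Neumann series gives the unique solution of the RHP

$$\eta_+=\eta_-G\ \text{ on }\Gamma,\qquad \eta(\lambda)=1+\frac1{2\pi\mathrm i}\int_\Gamma\frac{\varphi(s)\,ds}{s-\lambda},\quad \varphi\in L^2(\Gamma). \tag{11}$$

Any poles or spectral singularities of the FAS lie inside the circle and play no role.

**Lemma 4.** *Let $L(0)$ have Schwartz coefficients and a compactly supported polar part. Then (11) defines, for $|t|\le\delta$, smooth commuting operators $L(t)$ of the form (2) and $M=\partial_t+\mathcal R_+$, with the following properties.*

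1. *If $Q(x,0)$ lies in a subalgebra $\mathfrak p\supset\hat{\mathfrak g}_{\ge0}$, so does $Q(x,t)$. In particular, the support of the polar part does not grow.*
2. *$Q_0$ is a smooth function of $t$ with values in $\mathcal S$.*
3. *If the flow and $L(0)$ are real, so are $L(t)$ and $M$.*
4. *The time $\delta$ is locally uniform in $Q(0)\in\mathcal S$. The coefficients of $L$ and $M$ depend continuously on $Q(0)$, uniformly in $(x,t)$.*

*Proof.* Since $\varphi=\eta_-(G-1)$, all functions $s^k\partial_x^j\partial_t^l\varphi$ are bounded in $L^2(\Gamma)$, uniformly in $(x,t)$. So along the bisectors of the sectors $\eta$ has a differentiable expansion in $\lambda^{-1}$, whose coefficients are bounded with all derivatives. Also, $\eta$ and its derivatives are $O(1+\operatorname{dist}(\lambda,\Gamma)^{-1/2})$.

We use the following observation. A function that is holomorphic for large $\lambda$ and is $O\big(|\lambda|^k(1+\operatorname{dist}(\lambda,\Gamma)^{-l})\big)$ is in fact $O(|\lambda|^k)$. To see this, apply the mean value inequality to the logarithm of its modulus on unit discs.

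Put $U=\eta$ inside the circle and $U=\eta\Phi$ outside. This function has no jumps, so it is entire. The Casimir tensor in $\mathfrak g^{\otimes2}$ and the tensor of structure constants in $\mathfrak g^{\otimes3}$ are fixed by $\Phi$. Their images under $U$ therefore equal their images under $\eta$, and are constant by the observation and Liouville's theorem. Hence $U\in\operatorname{Aut}\mathfrak g$.

Uniqueness of $\xi$ and $\eta$ gives $CU(\lambda)C^{-1}=U(\omega\lambda)$. In the real case it also gives invariance of $U$ under (6).

Define the commuting operators $L(t)=UL(0)U^{-1}$ and $M=U\partial_tU^{-1}$. Their coefficients are $\mathfrak g$-valued and respect the grading. Those of $M$ are entire, and those of $L(t)$ have only a pole of order at most two at $\lambda=0$. Outside the circle, with $\xi^t=\eta\xi$, we have

$$L(t)=\xi^t(\partial_x+\lambda J)(\xi^t)^{-1},\qquad M=\xi^t(\partial_t+\lambda^NK)(\xi^t)^{-1}.$$

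By the observation the coefficients grow polynomially, so they can be read off from the expansion of $\xi^t$. That expansion is a series of the kind occurring in (3). Thus $L(t)$ has the form (2), $M=\partial_t+\mathcal R_+$, and all coefficients are bounded with all derivatives.

Property 3 is now clear. Property 4 follows from part 3 of Lemma 2 and the Neumann series. Modulo $\hat{\mathfrak g}_{\ge0}$, the relation $[L,M]=0$ is the linear equation $Q_t=[Q,\mathcal R_+]$ at each $x$, which gives 1. So $Q_0$ solves (4) outside a fixed compact set of $x$. Lemma 3, applied in both time directions, gives 2. ∎

### 4.3. The Cauchy Problem

**Theorem 1.** *For every dispersive flow and every complex $q(0)\in\mathcal S$, equation (4) has a unique maximal solution, defined on an open interval $(T_-,T_+)\ni0$. If $T_+<\infty$, then $\|q(t)\|_{L^2}$ is unbounded on $[0,T_+)$, and likewise for $T_-$.*

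*Proof.* Existence is Lemma 4 with zero polar part.

*Uniqueness.* Given any solution, define an entire function $U$ by $MU=0$ and $U|_{t=0}=1$. Then $L(t)=UL(0)U^{-1}$. Moreover $U$ is bounded in $x$ and tends to $e^{-t\lambda^NK}$ as $x\to-\infty$. Hence

$$\xi^t=U\xi e^{t\lambda^NK} \tag{12}$$

is the FAS of $q(t)$ for $|\lambda|\ge R$, $\lambda\notin\Sigma$. By Lemma 2, $\eta=U\Phi^{-1}=\xi^t\xi^{-1}$ is $1+O(\lambda^{-1})$. Continued by $U$ inside the circle, it solves (11). So $U$, and with it $q$, is determined for small $t$. Uniqueness on the whole interval follows by connectedness.

*Continuation.* Suppose that $T_+<\infty$ and that $\|q(t)\|_2$ is bounded on $[0,T_+)$. The constants below do not depend on $(x,t)\in\mathbb R\times[0,T_+)$.

We first bound $U$ on a small disc. Let $|\operatorname{Re}\lambda\mu|\ge\kappa$ for all nonzero eigenvalues $\mu$ of $\mathcal J$. Split $\xi^t=\xi'+\xi''$, where $\xi'=\Pi_0\xi^t$ and $\Pi_0$ is the spectral projection onto $\ker\mathcal J$. As $q\in[J,\mathfrak g]$, we have $\Pi_0(q\xi')=0$. So (10) and Young's inequality give

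$$\|\xi''\|_2\le\frac c\kappa\|q\|_2\|\xi^t\|_\infty,\qquad \|\xi''\|_\infty\le\frac c{\sqrt\kappa}\|q\|_2\|\xi^t\|_\infty,\qquad \|\xi'-1\|_\infty\le c\|q\|_2\|\xi''\|_2 . \tag{13}$$

For large $\kappa$ this implies $\|\xi^t\|_\infty\le2$. By (12), $|U|\le c$ on some closed disc $\Delta$ in the region $|\lambda|>R$.

Next we prove a doubling inequality. Choose $R_1$ so large that $\Delta\subset\{|\lambda|<R_1\}$ and that $\sup|G-1|$ is small on $\Sigma_1=\Sigma\cap\{|\lambda|\ge R_1\}$. Put $A=\max_{|\lambda|\le R_1}|U|$. Then $A\ge1$, because $\det U=1$. For $|\lambda|>R_1$, Cauchy's formula reads

$$\eta(\lambda)=1+\frac1{2\pi\mathrm i}\oint_{|s|=R_1}\frac{\eta(s)\,ds}{\lambda-s}+\frac1{2\pi\mathrm i}\int_{\Sigma_1}\frac{\eta_-(G-1)\,ds}{s-\lambda}. \tag{14}$$

The functions $\Phi^{\pm1}$ are bounded for $R\le|\lambda|\le3R_1$, so $|\eta|\le cA$ on $|s|=R_1$. The norm of the Cauchy projection on $L^2(\Sigma_1)$ is bounded independently of $R_1$. Taking boundary values in (14) and absorbing the small term, we get $\|\eta_--1\|_{L^2(\Sigma_1)}\le cA$.

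It follows that $|U|\le cA(1+\operatorname{dist}(\lambda,\Sigma)^{-1/2})$ on $|\lambda|=3R_1$. This bound is integrable on that circle, so

$$\max_{|\lambda|\le2R_1}|U|\le cA .$$

Now apply the two-constants theorem in $\{|\lambda|<2R_1\}\setminus\Delta$. It gives $A\le cA^{1-\vartheta}$ with a fixed $\vartheta>0$. Thus $A\le c$.

By (14), each coefficient in the expansion of $\eta$ is bounded, and hence so is each coefficient $\xi^t_k$. Equation (9) gives

$$q=-[J,\xi_1^t],\qquad \partial_x\xi^t_k=-[J,\xi^t_{k+1}]-q\xi^t_k ,$$

so every $x$-derivative of $q$ is bounded. By Lemma 3, $q$ and $q_t$ are bounded in $\mathcal S$. Then $q(t)$ converges in $\mathcal S$ as $t\to T_+$, and Lemma 4 extends the solution. This contradicts maximality. ∎

## 5. Derivation of the Solutions That Blow Up

### 5.1. General Theory

Fix a real flow. Suppose that $\sigma(a)=b\neq a$ and that the algebra is not $A_1^{(1)}$. Then $\{a,b\}$ is a proper subdiagram with a symmetric Cartan matrix. So $\hat e_a,\hat e_b,\hat f_a,\hat f_b$ generate an algebra $\mathfrak s$ isomorphic to $sl(2)\oplus sl(2)$ or to $sl(3)$. We use the following notation.

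- $\mathcal G$ is the corresponding group, $SL(2)\times SL(2)$ or $SL(3)$.
- $\mathcal B$ and $\mathcal N$ are its upper triangular and lower unipotent subgroups.
- $W\in\mathcal G$ is antidiagonal in each simple factor.
- $\tau_a,\tau_b$ are the two leading principal minors, so that $\mathcal N\mathcal B=\{\tau_a\tau_b\ne0\}$.

The involution $*$ acts on $\mathcal G$. It preserves $\mathcal B$ and $\mathcal N$, and $W^*\in W\mathcal B$.

Put $\mathfrak p=\mathfrak s+\hat{\mathfrak g}_{\ge0}$. Let $\pi:\mathfrak p\to\mathfrak s$ be the projection that kills $\mathfrak h^\perp=\ker\alpha_a\cap\ker\alpha_b$ and the positive root spaces outside $\mathfrak s$. It is a homomorphism. An element $X\in\mathfrak p$ has no negative powers of $\lambda$ exactly when $\pi X$ is upper triangular.

**Lemma 5.** *Let $L,M$ be as in Lemma 4, with $Q\in\mathfrak p$, and let $\psi(x,t)\in\mathcal G$ solve $\pi(L)\psi=\pi(M)\psi=0$. Where $\psi\in\mathcal N\mathcal B$, define $g\in\mathcal N$ by $g\psi\in\mathcal B$. Then $gLg^{-1}=L_q$, where*

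$$q=Q_0^\perp-H_a\,\partial_x\log\tau_a(\psi)-H_b\,\partial_x\log\tau_b(\psi) \tag{15}$$

*and $Q_0^\perp$ is the component of $Q_0$ in $\mathfrak h^\perp$. This $q$ satisfies (4). If $L,M$ are real and $\psi^*\in\psi\mathcal B$ at one point, then $q$ is real.*

*Proof.* The projections of $gLg^{-1}$ and $gMg^{-1}$ annihilate $g\psi\in\mathcal B$. So these operators contain no negative powers of $\lambda$. Since $g=1+O(\lambda^{-1})$, the first one is $L_q$ with $q-Q_0\in\mathfrak s$. The diagonal part of $\pi(L_q)g\psi=0$ gives (15).

The second operator is $\partial_t+g\mathcal Rg^{-1}+O(\lambda^{-1})$, and $g\mathcal Rg^{-1}$ is the resolvent of $L_q$. So the two operators form the Lax pair of (4). In the real case $\psi^{-1}\psi^*$ is a constant element of $\mathcal B$, and therefore $g^*=g$. ∎

Suppose now that $L,M$ are real and that the polar part vanishes near $x=0$. The solution $\phi$ with $\phi(0,0)=1$ is then real and $\mathcal B$-valued there. Write

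$$\phi=\Lambda\exp\big(-F_a\hat e_a-F_b\hat e_b+Z[\hat e_a,\hat e_b]\big),$$

with $\Lambda$ diagonal. The term with $Z$ occurs only for $sl(3)$. Reality gives $F_b=\bar F_a$ and $\bar Z=-Z$. The entries next to the diagonal give

$$dF_a=\Lambda^{-\alpha_a}(dx+w_a\,dt), \tag{16}$$

where $\Lambda^{\alpha_a}$ is the eigenvalue of $\operatorname{Ad}\Lambda$ on $\hat e_a$. Up to nonvanishing smooth factors, the minors of $\phi W$ are

$$\tau_a=F_a,\ \ \tau_b=\bar F_a\quad\text{for }sl(2)\oplus sl(2),\qquad \tau_{a,b}=\tfrac12|F_a|^2\pm Z\quad\text{for }sl(3). \tag{17}$$

In both cases they can vanish only where $F_a=0$. At $t=0$ we have $F_a=x+O(x^2)$. For $sl(3)$ we also have $Z_x=\frac12(F_b\,\partial_xF_a-F_a\,\partial_xF_b)$, so $Z=O(x^3)$ at $t=0$.

**Theorem 2.** *Take any affine Kac-Moody algebra, any diagram involution $\sigma$, and any real dispersive flow with $N\ge2$. All real Schwartz data have global solutions if and only if $\sigma=\mathrm{id}$ or the algebra is $A_1^{(1)}$.*

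*Proof.* By uniqueness, real data have real solutions. In the two listed cases the conserved integral $\int(q,q)\,dx$ is definite, so Theorem 1 gives global existence. In every other case we choose $a,b$ as above and construct a solution that blows up.

*Step 1: the initial operator.* On real potentials $w_b=\bar w_a$. By Lemma 1 the polynomial $w_a-w_b$ is nonzero, so it does not vanish on all real jets. Hence there is a real $p\in C_c^\infty(\mathbb R,\mathfrak h)$ such that

$$c_0=w_a[p](0)\notin\mathbb R. \tag{18}$$

Let $\phi(x)$ solve $\pi(L_p)\phi=0$ with $\phi(0)=1$. Choose $\rho>0$ so that $\operatorname{Re}\partial_xF_a>0$ for $|x|\le2\rho$. By (17), for $0<|x|\le2\rho$ there is a real $g_0(x)\in\mathcal N$ with $g_0\phi W\in\mathcal B$. As in Lemma 5, $g_0L_pg_0^{-1}=L_{\tilde p}$ for a real $\tilde p$.

Let $\chi\in C_c^\infty(-2\rho,2\rho)$ be real valued and equal to $1$ on $[-\rho,\rho]$. For $x\neq0$ put

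$$q_0=p+\chi(\tilde p-p),\qquad \tilde g=\exp(\chi\log g_0),\qquad L(0)=\tilde g^{-1}L_{q_0}\,\tilde g. \tag{19}$$

The operator $L(0)$ equals $L_p$ for $0<|x|\le\rho$ and for $|x|\ge2\rho$. So it extends smoothly across $x=0$, although $q_0$ has a pole there. It is real, it has the form (2), and $Q\in\mathfrak p$.

*Step 2: the evolution.* Apply Lemma 4 to $L(0)$. Then apply Lemma 5 with $\psi(0,0)=W$. We locate the zeros of $\tau_a\tau_b$.

At $t=0$, the function $\tilde g\psi$ is annihilated by $\pi(L_{q_0})$ on each half-line, and it lies in $\mathcal B$ near $x=0$. So it lies in $\mathcal B$ for all $x\neq0$. Thus $q(x,0)=q_0(x)$, and $\tau_a\tau_b\ne0$ at $t=0$, $x\ne0$.

For $|x|\ge2\rho$ we have $\psi(x,0)\in\mathcal B$. Since $\pi(M)$ is upper triangular, $\psi$ stays in $\mathcal B$ there, and $q=Q_0$.

Near the origin $\psi=\phi W$. By (16) and (18), the map $(x,t)\mapsto F_a\in\mathbb C$ is a local diffeomorphism. By (17), the origin is an isolated zero of $\tau_a\tau_b$.

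By compactness there is $\delta'>0$ such that the origin is the only zero in the strip $|t|\le\delta'$. So $q$ is a real Schwartz solution on $[-\delta',0)$. For $x\ne0$ it converges to $q_0(x)$ as $t\to0$. By (15) and (17),

$$q_0(x)=-\frac{l\,(H_a+H_b)}{x}+O(1),$$

with $l=1$ for $sl(2)\oplus sl(2)$ and $l=2$ for $sl(3)$. Hence the solution with datum $q(\cdot,-\delta')$ has life span exactly $\delta'$. ∎

### 5.2. Stability and Profile

Assume now that $a$ and $b=\sigma(a)$ are distinct and not adjacent. An affine diagram is a tree or a cycle, and an involution reverses at most one edge of a tree and at most two edges of a cycle. It follows that such a pair exists in all the forms that blow up, except two: the reflection of $A_2^{(1)}$, and the reflection of $A_3^{(1)}$ without fixed vertices.

**Theorem 3.** *Under this assumption, for every real dispersive flow with $N\geq2$, there is an open set of real Schwartz data, containing compactly supported data, with the following properties.*

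1. *The solution blows up at a finite time $T>0$. For some $x_*\in\mathbb R$ and $c\in\mathbb C\setminus\mathbb R$, uniformly in $x$ as $t\to T$,*
$$q(x,t)=-\frac{H_a}{z}-\frac{H_b}{\bar z}+O(1),\qquad z=x-x_*+c\,(t-T). \tag{20}$$
*In particular, $\|q\|_\infty\asymp|T-t|^{-1}$ and $\|q\|_2\asymp|T-t|^{-1/2}$.*
2. *The solution continues for some time past $T$. The continuation is real, smooth except at $(x_*,T)$, and Schwartz for $t\ne T$. Across $t=T$ the otherwise conserved integral $\int q\,dx$ jumps by $2\pi\mathrm i\operatorname{sgn}(\operatorname{Im}c)\,(H_a-H_b)$.*

*Proof.* Repeat Step 1 with $W$ replaced by

$$W_\epsilon=\exp\big(-\mathrm i\epsilon(\hat e_a-\hat e_b)\big)W,\qquad\epsilon\in\mathbb R .$$

The first factor is real. The minors in (17) become $F_a+\mathrm i\epsilon$ and its conjugate. For $\epsilon\ne0$ they do not vanish at $t=0$, $|x|\le2\rho$, because $\operatorname{Re}F_a$ vanishes only at $x=0$. So (19) gives a real $q_0^\epsilon\in C_c^\infty(\mathbb R,\mathfrak h)$ and a smooth $\tilde g_\epsilon$.

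The operator $L^\epsilon(0)$ differs from $L_p$ only on $\rho\le|x|\le2\rho$. Hence its coefficients converge in $\mathcal S$ as $\epsilon\to0$. By property 4 of Lemma 4, the solution $\psi^\epsilon$ with $\psi^\epsilon(0,0)=W_\epsilon$ converges in $C^1$ on the rectangle $|x|\le2\rho$, $|t|\le\delta'$.

In the limit, $\tau_a$ has a single zero in this rectangle, and the zero is nondegenerate. So the same holds for small $\epsilon$. By (16), the zero $(x_*,T)$ satisfies

$$x_*+c_0T+\mathrm i\epsilon=o(|x_*|+|T|),\qquad\text{so that}\qquad T=-\frac{\epsilon}{\operatorname{Im}c_0}+o(\epsilon).$$

Fix a small $\epsilon$ whose sign makes $T>0$.

Let $\tilde q$ be any real Schwartz datum close to $q_0^\epsilon$. Apply Lemmas 4 and 5 to $\tilde g_\epsilon^{-1}L_{\tilde q}\,\tilde g_\epsilon$, with $\psi(0,0)=W_\epsilon$. As in Step 2, the resulting solution has datum $\tilde q$ and equals $Q_0$ for $|x|\ge2\rho$. By continuity, $\tau_a$ still has a single nondegenerate zero $(x_*,T)$, with $0<T<\delta'$. By reality, $\tau_b$ is a constant multiple of $\bar\tau_a$.

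Put $c=\partial_t\tau_a/\partial_x\tau_a$ at the zero. Nondegeneracy means that $c\notin\mathbb R$, so $|z|\asymp|x-x_*|+|t-T|$. Taylor's formula gives $\partial_x\log\tau_a=1/z+O(1)$. Then (15) gives (20) on both sides of $T$, together with the continuation.

For $x\ne x_*$ the bounded remainder in (20) is continuous across $t=T$, so by dominated convergence it does not contribute to the jump. Finally,

$$\int_{|x-x_*|\le1}\frac{dx}{z}\longrightarrow\mp\,\mathrm i\pi\operatorname{sgn}(\operatorname{Im}c)\qquad\text{as }t\to T\pm0,$$

which gives the stated jump. ∎

### 5.3. The Algebra $A_5^{(2)}$

By Theorem 2, system (7) has a global Schwartz solution for all Schwartz data with $q_1,q_2,q_3$ real.

Now let $q_1=\mathrm iv$, with $v,q_2,q_3$ real. Take $a=1$ and $b=0$, so that $H_a=(-1,1,0)$ and $H_b=(1,1,0)$. By (8), $\operatorname{Im}w_1=5(v_x-vq_2)$. Condition (18) therefore asks only that $v_x\ne vq_2$ at the origin for the auxiliary potential $p$.

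With $z=y+\mathrm i\gamma$, so that $\gamma=(t-T)\operatorname{Im}c$, formula (20) becomes

$$v=-\frac{2\gamma}{y^2+\gamma^2}+O(1),\qquad q_2=-\frac{2y}{y^2+\gamma^2}+O(1),\qquad q_3=O(1).$$

Thus $v$ concentrates into a point mass of size $2\pi$. It re-emerges with the opposite sign, and $\int v\,dx$ changes by $\pm4\pi$.

### 5.4. The Algebras $B_2^{(1)}$ and $A_4^{(2)}$

The other two systems of [3] are also dispersive, and Theorem 2 gives global solutions for real $u_1,u_2$. The diagram of $A_4^{(2)}$ has no symmetry. The symmetry of $B_2^{(1)}$ acts by $u_1\mapsto-u_1$, so that system blows up as in Theorem 3 when $u_1$ is imaginary and $u_2$ is real.

## 6. Discussion and Conclusion

We have shown that the RHP solves every dispersive mKdV flow related to an affine algebra locally in time, for all Schwartz data. Among the real forms given by diagram involutions, global solvability holds exactly when the conserved quadratic integral is definite. The focusing mKdV hierarchy is the only twisted form with this property.

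Smallness in a Sobolev norm does not prevent the blow-up. Equation (4) is invariant under $q\mapsto\nu q(\nu x,\nu^Nt)$ for $\nu>0$. Letting $\nu\to0$, we obtain data that blow up and are arbitrarily small in any given $H^s$ with $s\geq0$.

We do not claim that every singularity has the profile (20); the $sl(3)$ case of Theorem 2 gives a different one. Whether blow-up can be stable in the two forms excluded from Theorem 3 remains open.
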